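\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathsf W}
\newcommand{\M}{\mathsf M}
\newcommand{\B}{\mathsf B}
\newcommand{\Y}{\mathsf Y}
\newcommand{\I}{\mathcal I}
\newcommand{\ro}{\rho_{\mathrm{odd}}}
\newcommand{\re}{\rho_{\mathrm{even}}}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Which Undirected Graphs Can Be Reconstructed\\ from Their Eigenspaces?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is diagonally identifiable if its generic weighted adjacency matrix $\W$ is, up to scaling, the only symmetric matrix with zero diagonal that commutes with $\W$. De Castro, Espinasse and Rochet stated a necessary condition and a sufficient condition for this property, and located its Erd\H os--R\'enyi threshold within a factor $1\pm\varepsilon$.

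We give a necessary and sufficient condition, which is combinatorial and can be checked in polynomial time. Their sufficient condition turns out to be exact when $\W$ has nullity at most one. Their necessary condition fails in nullity two, where we determine all the identifiable graphs.

In the random graph process, we show that with high probability identifiability appears at the very edge that leaves a single isolated vertex. At density $(\log N+c)/N$, its probability tends to $(1+e^{-c})e^{-e^{-c}}$.
\end{abstract}

\section{Presentation}

Stationary signals on a graph, and Markov chains observed at random times, give access to the eigenspaces of a weighted adjacency matrix $\W$ but not to its eigenvalues. To recover $\W$ one needs side information, and the most natural one is that the graph has no self-loops. The question is then for which graphs this is enough.

De Castro, Espinasse and Rochet \cite{DER} introduced this problem and called such graphs diagonally identifiable. They proved that a graph on $N$ vertices is diagonally identifiable if it has nested invertible induced subgraphs of orders $3,\dots,N-1$. They also stated that invertible induced subgraphs of these orders, nested or not, are necessary. For the Erd\H os--R\'enyi graph $G(N,p)$, they obtained non-identifiability when $Np\le(1-\varepsilon)\log N$ and identifiability when $Np-\log N-\log\log N\to\infty$. They left the characterization open.

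Section~\ref{sec:model} gives the characterization (Theorem~\ref{t:main}). It rests on an exact count, for every connected graph, of the constraints that a zero diagonal puts on the nonzero eigenvalues (Theorem~\ref{t:rank}). It yields the hitting time and the critical window in the Erd\H os--R\'enyi model (Theorem~\ref{t:random}). Section~\ref{sec:examples} gives examples, including counterexamples to the necessary condition of \cite{DER}. Section~\ref{sec:discussion} lists what remains open, and the proofs are in the appendices.

We know of no earlier improvement of the conditions in \cite{DER}. Segarra, Marques, Mateos and Ribeiro \cite{SMMR} expressed uniqueness through the rank of the matrix of squared eigenvector entries, and Theorem~\ref{t:rank} evaluates such a rank. A similar gap between nested and non-nested cycle covers arose for sparse stable matrices \cite{Bel}. Kirkoryan and Belabbas closed it for symmetric patterns \cite{KB} and then treated random patterns \cite{BK}; in that problem every component has a self-loop. Spectra of matrices with zero diagonal are studied in \cite{DGHMY}, and the hitting time for invertibility of the adjacency matrix is found in \cite{AE}. Our proofs borrow the setting of the multiplicative inverse eigenvalue problem \cite{Fri}, and alternating paths and Gallai--Edmonds type decompositions from matching theory \cite{LP}.

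\section{Model and Identifiability}\label{sec:model}

\subsection{The Model}

Let $G=(V,E)$ be a simple graph on $N$ vertices. Let $\mathcal E(G)$ be the space of real symmetric matrices indexed by $V$ that vanish outside $E$. They are \emph{hollow}, that is, their diagonal is zero. We write $\Com(\W)$ for the space of symmetric matrices commuting with $\W$. A matrix $\W\neq0$ in $\mathcal E(G)$ is \emph{identifiable} if the hollow elements of $\Com(\W)$ are the multiples of $\W$. It is \emph{generic} if its edge weights are algebraically independent over $\mathbb Q$.

Identifiability says that the map $\mathsf A\mapsto\mathsf A\W-\W\mathsf A$, on hollow symmetric matrices, has the largest possible rank. So either every generic matrix of $\mathcal E(G)$ is identifiable, or no matrix is (see \cite[Lemma 2.1]{BDER}). In the first case $G$ is \emph{diagonally identifiable} (DI). Adding edges preserves this property. From now on $\W$ is generic.

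A \emph{Sachs subgraph} is a subgraph whose components are single edges or odd cycles. The principal minor $\det\W_S$ is a combination of distinct monomials, with nonzero coefficients, one for each way to cover $S$ by disjoint edges and cycles \cite{Har}. Since an even cycle splits into edges, $\det\W_S\ne0$ if and only if $S$ is the vertex set of a Sachs subgraph. We then call $S$, and the graph it induces, \emph{invertible}. Put
\[
K(G)=\{k\ge1:\ G\text{ has a Sachs subgraph of order }k\}.
\]
Let $\rho$, $\ro$ and $\re$ be the largest element, the largest odd element and the largest even element of $K(G)$. Then $\rho$ is the rank of $\W$, and $\nu=N-\rho$ is its nullity.

\subsection{Identifiability}

Let $D$ be the set of vertices missed by some Sachs subgraph of order $\rho$. It is an independent set (Lemma~\ref{l:kernel}). Let $A$ be the set of its neighbors, and let $\Gamma$ be the bipartite graph on $A\cup D$ formed by the edges that meet $D$. A \emph{hub} is a vertex $a\in A$ such that $\Gamma-a$ has three components. If $\nu=2$ and $\Gamma$ is connected, there is at most one hub.

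\begin{theorem}\label{t:main}
A graph $G$ on $N\ge5$ vertices is diagonally identifiable if and only if both of the following hold.
\begin{enumerate}
\item[(a)] All edges lie in one component, $G$ contains a triangle, and $G$ has a Sachs subgraph of order $\rho-1$.
\item[(b)] Either $\nu\le1$; or $\nu=2$, the graph $\Gamma$ is connected and, if there is a hub, some Sachs subgraph of order $N-3$ contains an edge from the hub to $D$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The conditions involve only Sachs subgraphs that miss at most three vertices. They can thus be checked by polynomially many perfect matching computations in the bipartite double cover of $G$.

\begin{corollary}\label{c:nested}
Let $N\ge5$ and $\nu\le1$. Then $G$ is diagonally identifiable if and only if there are invertible sets $V_3\subset\dots\subset V_{N-1}$ with $|V_k|=k$.
\end{corollary}

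The next result also measures how far a graph is from being identifiable. The symbol $\circ$ denotes the entrywise product.

\begin{theorem}\label{t:rank}
Let $G$ be connected, and let $g$ be the length of its shortest odd cycle. Then
\[
K(G)=\{2,4,\dots,\re\}\cup\{g,g+2,\dots,\ro\},
\]
the second set being empty if $G$ is bipartite. The nonzero eigenvalues of $\W$ are simple, and their eigenvectors $u_1,\dots,u_\rho$ satisfy
\[
\dim\spn\{u_1\circ u_1,\dots,u_\rho\circ u_\rho\}=|K(G)|.
\]
Equivalently, the hollow matrices $q(\W)$, with $q$ a polynomial and $q(0)=0$, form a space of dimension $\rho-|K(G)|$.
\end{theorem}

Finally, consider the random graph process, which adds the edges of the complete graph one at a time in uniformly random order.

\begin{theorem}\label{t:random}
With probability tending to $1$, the diagonally identifiable graphs of the random graph process are exactly those with at most one isolated vertex. Consequently, if $Np-\log N\to c\in[-\infty,\infty]$, then
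\[
\mathbb P\{G(N,p)\text{ is diagonally identifiable}\}\longrightarrow(1+e^{-c})\,e^{-e^{-c}},
\]
where the limit is $0$ for $c=-\infty$ and $1$ for $c=\infty$.
\end{theorem}

\section{Some Concrete Graphs}\label{sec:examples}

\subsection{The claw}

Let $G=K_{1,3}$, with weight vector $w\in\R^3$. The kernel of $\W$ is the plane $w^\perp$, carried by the leaves. The space $\Com(\W)$ is spanned by $\W$, $\W^2$ and the symmetric matrices with range in this plane. In a hollow element, the diagonal entry at the center forces the coefficient of $\W^2$ to vanish. The three leaf coordinates are pairwise non-proportional linear forms on $w^\perp$, so the other diagonal entries force the last term to vanish. Hence the claw is DI, although it has no invertible subgraph of order $N-1=3$.

This contradicts the necessary condition in \cite[Appendix A.1]{DER}. The proof given there exhibits a hollow matrix commuting with $\W$. For the order $N-1$ this matrix is the adjugate of $\W$, which is zero when $\nu\ge2$. The phase transition proved in \cite{DER} is not affected.

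\subsection{A triangle and three leaves}

Attach three leaves to a vertex $a$, and join $a$ to a triangle by one edge. Here $N=7$, $\rho=5$, and $a$ is a hub. A leaf edge and an edge of the triangle form a Sachs subgraph of order $4$, so this graph is DI. It is another counterexample to the necessary condition.

Now attach the three leaves directly to a vertex $a$ of the triangle. Condition (a) still holds, $\nu=2$, and $a$ is a hub. But the only Sachs subgraph of order $N-3=3$ is the triangle, so this graph is not DI.

\subsection{The net}

Attach one leaf to each vertex of a triangle. Then $K(G)=\{2,3,4,6\}$, so (a) fails. By Theorem~\ref{t:rank}, the hollow matrices commuting with $\W$ form a plane. It is spanned by $\W$ and $\W^{-1}$.

\section{Discussion}\label{sec:discussion}

Theorem~\ref{t:main} settles diagonal identifiability for generic weights, which is the notion studied in \cite{DER}. Two related questions are not addressed. The first is to characterize identifiability when the known zeros form an arbitrary set instead of the diagonal. The second concerns special weights. Our arguments use genericity throughout, and we do not know whether the $0/1$ adjacency matrix of $G(N,p)$ is identifiable with high probability, even for $p=1/2$.

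\appendix

\section{Counting the Spectral Constraints}

\subsection{A Jacobian matrix}

For $d\in(0,\infty)^V$, put $\Delta=\diag(d)$ and $\W(d)=\Delta^{1/2}\W\Delta^{1/2}\in\mathcal E(G)$. Its characteristic polynomial is
\[
\varphi_G(x)=\sum_{k=0}^N(-1)^kf_k\,x^{N-k},\qquad f_k=\sum_{|S|=k}\det\W_S\,d^S,\qquad d^S=\prod_{i\in S}d_i .
\]
For $k\ge1$, the polynomial $f_k$ is nonzero exactly when $k\in K(G)$. Let $J(d)$ be the matrix with entries $d_i\,\partial f_k/\partial d_i$, for $k\in K(G)$ and $i\in V$. We call $d$ generic if its coordinates and the weights are algebraically independent. Let $r(G)$ be the rank of $J(d)$ at generic $d$. Since $\W(d)$ is then generic, $r(G)$ is also the rank of $J(\mathbf 1)$.

The nonzero eigenvalues $\lambda_1,\dots,\lambda_\rho$ of $\W$ are simple. It suffices to find one matrix of rank $\rho$ in $\mathcal E(G)$ with this property, and we take it supported on a largest Sachs subgraph. A weighted path has simple spectrum. Closing it into an odd cycle by a light edge keeps the spectrum simple and makes the determinant nonzero. Scaling the components then separates their spectra. It follows that
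\begin{equation}\label{e:com}
\Com(\W)=\spn\{u_ju_j^\top\}\oplus\Sym(\ker\W),\qquad \dim\Com(\W)=\rho+\tfrac12\nu(\nu+1),
\end{equation}
where $\Sym(\ker\W)$ consists of the symmetric matrices with range in $\ker\W$.

For unit eigenvectors, $\partial\lambda_j/\partial d_i=\lambda_ju_j(i)^2$ at $d=\mathbf 1$. As the $\lambda_j$ are distinct, their elementary symmetric functions $f_1,\dots,f_\rho$ are local coordinates. Therefore
\begin{equation}\label{e:row}
\text{the row space of }J(\mathbf 1)\text{ is }\spn\{u_j\circ u_j\}.
\end{equation}

\subsection{Two deletion lemmas}

In this subsection $G$ is connected and $C$ is an induced odd cycle. A vertex is \emph{removable} if it is not on $C$ and is not a cut vertex. For a Sachs subgraph $O$, let $\Phi(O)$ be the number of edges of its odd cycles that are not edges of $C$. The two ends of a single-edge component of $O$ are \emph{partners}. We often use that an odd cycle minus any vertex has a perfect matching.

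We also use the following \emph{rerouting}. Let $Q$ be a subpath of $C$ with distinct ends on an odd cycle $Z$, and with no other vertex and no edge on $Z$. The ends cut $Z$ into two arcs. One of them forms an odd cycle $Z'$ with $Q$. The other, which we discard, forms an even cycle with $Q$, so it is not contained in $C$. Hence $Z'$ has fewer edges outside $C$ than $Z$.

\begin{lemma}\label{l:A}
If $\ro(G)<N$, there is a removable vertex $v$ with $\ro(G-v)=\ro(G)$.
\end{lemma}

\begin{proof}
Take a Sachs subgraph of order $\ro$ with $\Phi$ minimal, and let $Z_1,\dots,Z_s$ be its odd cycles. Below, $O$ ranges over the Sachs subgraphs of order $\ro$ with these odd cycles. Let $U$ be the set of vertices missed by some $O$, and suppose that none of them is removable.

Let $O$ miss $v$, and let $u$ be a neighbor of $v$. By maximality $O$ covers $u$, and there are two cases.
\begin{itemize}
\item If $u$ has a partner $u'$, then replacing $uu'$ by $uv$ shows that $u'\in U$.
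\item If $u$ is on an odd cycle, then $s=1$. Otherwise we could cover $v$ and this cycle by a matching, and replace a second cycle by a matching that misses one vertex. This would keep the order and lower $\Phi$.
\end{itemize}

\emph{Step 1: if $v\in U\setminus C$, then $s=1$ and $Z_1$, $C$ lie in different components of $G-v$.} As $v$ is a cut vertex, $G-v$ has a component $X$ disjoint from $C$. We show by induction on $|X|$ that $X$ contains some $Z_i$ with a neighbor in $U$, which proves the claim. Take a neighbor $u\in X$ of $v$. If $u$ is on an odd cycle, we are done. Otherwise its partner $u'$ lies in $X\cap U$, so it is a cut vertex. Since $G-X$ is connected, $G-u'$ has a component inside $X-u'$, and the induction hypothesis applies.

\emph{Step 2: $U$ meets $C$.} Take $v\in U$ nearest to $C$, and suppose $v\notin C$. Let $u$ follow $v$ on a shortest path $P$ from $v$ to $C$. By Step 1, $u$ is on no odd cycle, so it has a partner $u'\in U$ in the component of $G-v$ that contains $C$. Then $u'\notin C$, so $u'$ separates $Z_1$ from $C$. But $Z_1$ is joined to $v$ by a path avoiding $u'$. Hence $u'$ lies on $P$, and is nearer to $C$ than $v$, a contradiction.

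\emph{Step 3.} Let $O$ miss $v\in C$. Let $P$ be a maximal subpath of $C$ through $v$ whose other vertices are paired off by edges of $O$ along $P$. Its order is odd, and shifting these edges shows that both its ends are in $U$. If $P$ covers $C$, use $C$ as an odd cycle and replace $Z_1$ by a matching that misses one vertex. This keeps the order and lowers $\Phi$, which is impossible.

So the vertices $x,y$ of $C$ just beyond the ends of $P$ exist and are distinct. Each of them is on an odd cycle or has a partner in $U$. Such a partner is not on $C$, since $C$ is induced and $P$ is maximal. Suppose that $x$ has a partner $x'$. By Step 1, $C$ meets no odd cycle, so $y$ has a partner $y'\ne x'$. Both $x'$ and $y'$ separate $Z_1$ from $C$, and both are adjacent to $C$. This is absurd: a path from $Z_1$ can step to $C$ from the first of them that it meets.

Hence $x$, and likewise $y$, is on an odd cycle, and $s=1$. Reroute $Z_1$ through the path $xPy$. The discarded arc has even length, so a matching covers all but one of its interior vertices. Again the order is kept and $\Phi$ is lowered, a contradiction.
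\end{proof}

\begin{lemma}\label{l:B}
If $G\neq C$ is invertible and $N$ is odd, there is a removable vertex $v$ such that $G-v$ is invertible and $\ro(G-v)=N-2$.
\end{lemma}

\begin{proof}
Take a spanning Sachs subgraph $O$ with $\Phi$ minimal, and one of its odd cycles $Z$. An \emph{alternating path} is a path $z\,u_1p_1\cdots u_kp_k$ with $z\in Z$ and with $u_i,p_i$ partners. Let $U$ be the set of ends $p_k$ of such paths with $k\ge1$. For $p\in U$, the graph $G-p$ is invertible: match $Z-z$ and switch the edges along the path. Deleting $p$ and its partner from $O$ shows that $\ro(G-p)=N-2$. So suppose that no vertex of $U$ is removable.

No vertex of $Z\cup U$ is adjacent to another odd cycle of $O$. Otherwise a matching would cover both cycles and the path between them, lowering $\Phi$. Hence, if the end of an alternating path has a neighbor $u$ outside the path and outside $Z$, the path extends by $u$ and its partner. This includes paths with $k=0$.

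\emph{Step 1: each $p\in U\setminus C$ separates $Z$ from $C$.} If not, then $G-p$ has a component $X$ meeting neither $Z$ nor $C$. Choose $p$ and $X$ with $|X|$ minimal. An alternating path to $p$ avoids $X$, so it extends to some $p'\in X$. This $p'$ is a cut vertex, and $G-p'$ has a component inside $X-p'$, against minimality.

\emph{Step 2: $Z$ meets $C$.} Suppose not. Take $x\in Z\cup U$ nearest to $C$. If $x\notin C$, let $u$ follow $x$ on a shortest path $P$ to $C$. By Step 1 and the choice of $x$, the vertex $u$ is neither on $Z$ nor on an alternating path to $x$. So this path extends by $u$ and its partner $u'\in U$. Then $u'\notin C$, so $u'$ separates $Z$ from $C$ and must lie on $P$. This contradicts the choice of $x$.

Thus some alternating path $\Pi$ has $p_k\in C$ and $p_i\notin C$ for $i<k$. By Step 1, $u_i\notin C$ for $i<k$, and every vertex of $U\setminus C$ lies on $\Pi$. Extend $\Pi$ around $C$, away from $u_k$ if $u_k\in C$. Each partner met in this way is in $U$ and not on $\Pi$. It is therefore on $C$, and it is the next vertex because $C$ is induced. So $O$ pairs off the vertices of $C\setminus\Pi$, and by parity $\Pi\cap C=\{p_k\}$. Now cover $(Z\cup\Pi)-p_k$ by a matching and use $C$ as an odd cycle. This lowers $\Phi$, a contradiction.

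\emph{Step 3.} By Steps 1 and 2, $U\subseteq C$. If $Z=C$, the partner of an outside neighbor of $Z$ is in $U\setminus C$, which is impossible. So $C$ leaves $Z$ at some vertex $x$. Follow $C$ from there to the next vertex $y$ of $Z$, along a path $Q$. Since $U\subseteq C$, the interior vertices of $Q$ are paired off by $O$ along $Q$. If $y=x$, use $C$ as an odd cycle and match $Z-x$. If $y\ne x$, reroute $Z$ through $Q$. The discarded arc then has odd length, so its interior has a perfect matching. In both cases $\Phi$ is lowered, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:rank}}

By \eqref{e:com} and \eqref{e:row}, we must describe $K(G)$ and show that $r(G)=|K(G)|$. A Sachs subgraph of even order $k$ shrinks to one of order $k-2$ avoiding any given vertex: delete one edge, or one vertex from each of two odd cycles. So the even elements of $K(G)$ are $2,4,\dots,\re$, and $\re(G-v)\ge\re(G)-2$ for all $v$.

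We argue by induction on $N$, the case $N=1$ being trivial. If $G$ is bipartite or is an odd cycle, let $v$ be any vertex that is not a cut vertex. Otherwise let $C$ be a shortest odd cycle, and take $v$ from Lemma~\ref{l:A} or Lemma~\ref{l:B}. In all cases $G-v$ is connected. By the induction hypothesis, $K(G)$ has the stated form and has at most one element outside $K(G-v)$. That element is $N$ for an odd cycle and in Lemma~\ref{l:B}, and otherwise it can only be $\re(G)$.

Write $f_k=f_k'+d_vf_k''$, where $f_k'$ and $f_k''$ do not involve $d_v$. As $d_v\to0$, the rows of $J$ indexed by $K(G-v)$ tend to those of the Jacobian matrix of $G-v$, with a zero in column $v$. If $k$ is the new element, then $f_k'=0$. Row $k$ divided by $d_v$ is then independent of $d_v$, and its entry in column $v$ is $f_k''\neq0$. Hence $r(G)\ge r(G-v)+|K(G)|-|K(G-v)|=|K(G)|$. \qed

\begin{lemma}\label{l:chain}
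Let $G$ be connected with $K(G)=\{2,\dots,\rho\}$, and let $T$ be a triangle. There are connected invertible sets $T=V_3\subset\dots\subset V_\rho$ with $|V_k|=k$.
\end{lemma}

\begin{proof}
Take $C=T$. Repeated use of Lemma~\ref{l:A} gives a connected invertible $H\supseteq T$ of order $\ro$. Applying Lemmas~\ref{l:B} and \ref{l:A} in turn leads from $H$ down to $T$. If $\rho=\ro+1$, the Schur complement of $\W_H$ in $\W$ has rank one, so it has a nonzero diagonal entry. This gives a vertex $v$ with $H+v$ invertible, and hence connected.
\end{proof}

\section{Linear Invariants}

This appendix is needed only for nullity two. Its goal is Proposition~\ref{p:rigid}.

\subsection{Flows}

Call a connected graph $H$ on $n\ge3$ vertices \emph{full} if $K(H)=\{2,\dots,n\}$. By Theorem~\ref{t:rank}, the kernel of $J(d)$ is then a line for generic $d$. A nonzero vector $c$ on this line is a \emph{flow}, and we put $\partial_c=\sum_ic_id_i\,\partial/\partial d_i$. A Laurent polynomial $\theta(d)$ with real coefficients is an \emph{invariant} of $H$ if $\partial_c\theta=0$ at all generic $d$. Invariants form a ring.

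Put $\delta_i=1/d_i$ and $\M=\W_H^{-1}$. By Jacobi's identity, the functions
\[
e_k(\M):=\sum_{|S|=k}\det\M_S\,\delta^S=f_{n-k}/f_n
\]
are invariants. Let $\I(H)$ be the space of invariants of the form $\sum_it_i\delta_i$. It contains
\[
\tau_H:=e_1(\M)=\sum_i\M_{ii}\delta_i\ \ne0,
\]
in which $\delta_i$ occurs exactly when $H-i$ is invertible. We call $H$ \emph{rigid} if it is full and $\I(H)=\R\tau_H$.

\begin{proposition}\label{p:rigid}
Every connected invertible graph of odd order that contains a triangle is rigid.
\end{proposition}

One may take for $c$ the vector of signed maximal minors of $J$. So $\I(H)$ is the kernel of a matrix whose entries are polynomials in the weights. It follows that a graph with a rigid spanning subgraph is rigid.

\begin{lemma}\label{l:lead}
Let $H$ and $H-v$ be full.
\begin{enumerate}
\item[(i)] If $\theta$ is an invariant of $H$, the coefficient of the lowest power of $d_v$ in $\theta$ is an invariant of $H-v$.
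\item[(ii)] If $H-v$ is rigid, then $\I(H)\subseteq\spn(\tau_H,\tau_{H-v})$.
\item[(iii)] If $H-v$ and $H-v'$ are rigid and $\tau_H,\tau_{H-v},\tau_{H-v'}$ are linearly independent, then $H$ is rigid. These forms are independent whenever $v$ is a leaf and $v'\ne v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d_v\to0$, and let $(c',c_v)$ be a limit of unit flows. Then $c'$ is in the kernel of the Jacobian matrix of $H-v$. The determinants of $H$ and $H-v$ give $c_v+\sum c_i'=0$ and $\sum c'_i=0$. So $c_v=0$ and $c'$ is a flow of $H-v$. If $d_v^{k}\theta_0$ is the lowest term of $\theta$, then $0=d_v^{-k}\partial_c\theta\to\partial_{c'}\theta_0$.

(ii) Subtract a multiple of $\tau_H$ to remove $\delta_v$, and apply (i).

(iii) The first claim follows by applying (ii) to $v$ and to $v'$. Let $v$ be a leaf with neighbor $b$. Then $\delta_b$ occurs in $\tau_{H-v}$, but in neither $\tau_H$ nor $\tau_{H-v'}$. Moreover $\delta_{v'}$ occurs in $\tau_H$ but not in $\tau_{H-v'}\ne0$.
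\end{proof}

For $b\in H$, let $\gamma_b(x)=[(x\Delta^{-1}-\W_H)^{-1}]_{bb}=d_b\,\varphi_{H-b}(x)/\varphi_H(x)$.

\begin{lemma}\label{l:green}
If $H$ is full and $c$ is a flow at generic $d$, then $\partial_c\gamma_b(x)$ is a nonzero function of $x$.
\end{lemma}

\begin{proof}
Otherwise all coefficients of the expansion of $\gamma_b$ at $x=\infty$ are invariants. The first one is $d_b$. In a triangle, $c_b=0$ forces the other two coordinates of $c$ to be opposite, and then $\partial_cf_2\ne0$. So the lemma holds for the triangle.

For larger $H$, Lemma~\ref{l:chain} gives $v$ with $H-v$ full, and we use induction. If $b\ne v$, set $d_v=0$ and apply Lemma~\ref{l:lead}(i). If $b=v$, let $w$ be the vector of weights at $v$. With $\Delta'$ the restriction of $\Delta$ to $H-v$,
\[
1/\gamma_v(x)=x/d_v-w^\top(x\Delta'^{-1}-\W_{H-v})^{-1}w .
\]
The coefficients of the last term are thus invariants of $H$ that do not involve $d_v$. Hence they are invariants of $H-v$. This is a polynomial identity in the entries of $w$, so it persists when $w$ is the coordinate vector of a neighbor of $v$. That contradicts the induction hypothesis.
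\end{proof}

\subsection{Attaching edges and odd cycles}

The triangle is rigid. Indeed, if $\sum t_i\delta_i$ is an invariant, the vectors $(1)_i$, $(\M_{ii}\delta_i)_i$ and $(t_i\delta_i)_i$ are all orthogonal to the flow. Their determinant vanishes identically in $\delta$, so $t_i\M_{jj}=t_j\M_{ii}$.

The \emph{paw}, a triangle $123$ with a leaf $\ell$ at $3$, is also rigid. Here $f_3$ and $f_4$ give $c_\ell=0$ and $c_1+c_2+c_3=0$. As $d_\ell\to0$ the flow tends to that of the triangle, which has $c_3\neq0$. As $d_\ell\to\infty$ it tends to $(1,-1,0)$. So the flows span the plane $c_1+c_2+c_3=0$. A linear invariant therefore has $t_1\delta_1=t_2\delta_2=t_3\delta_3$ for all $\delta$, and it is a multiple of $\delta_\ell$.

\begin{lemma}\label{l:pair}
Let $H$ be rigid and $b\in H$. The graph $H^+$ obtained by adding two vertices $u,\ell$ and the edges $bu$, $u\ell$ is rigid.
\end{lemma}

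\begin{proof}
Clearly $H^+$ is full. Give $bu$ the weight $\varepsilon w$, with $w$ generic and $\varepsilon>0$ rational, and put $\lambda^2=\W_{u\ell}^2d_ud_\ell$. Then
\[
\varphi_{H^+}(x)=(x^2-\lambda^2)\varphi_H(x)-\varepsilon^2w^2x\,F(x),\qquad F=d_u\gamma_b\varphi_H .
\]
Fix a generic $d$, and let $c$ be a unit flow of $H^+$. For all $x$,
\[
(x^2-\lambda^2)\,\partial_c\varphi_H(x)-\lambda^2(c_u+c_\ell)\varphi_H(x)=\varepsilon^2w^2x\,\partial_cF(x).
\]
Evaluating at $x=\pm\lambda$ gives
\[
\frac{(\partial_cF)(\lambda)}{\varphi_H(\lambda)}+\frac{(\partial_cF)(-\lambda)}{\varphi_H(-\lambda)}=0 .
\]
Let $\varepsilon\to0$, and let $(c',c_u,c_\ell)$ now denote a limit of $c$. With $h(x)=\gamma_b(x)+\gamma_b(-x)$, the two equations yield
\begin{equation}\label{e:limit}
c_u+c_\ell=0,\qquad\partial_{c'}\varphi_H=0,\qquad c_uh(\lambda)+(\partial_{c'}h)(\lambda)=0 .
\end{equation}

By Theorem~\ref{t:rank}, the roots of $\varphi_H$ are generic subject to having sum zero. As $H$ has at least three vertices, $\varphi_H(x)$ and $\varphi_H(-x)$ are coprime. Both $\gamma_b$ and $\partial_{c'}\gamma_b$ vanish at infinity and have denominator $\varphi_H$. So $h\ne0$, and by Lemma~\ref{l:green} we have $\partial_{c'}h\ne0$ if $c'$ is a flow. Since $\lambda$ is generic, \eqref{e:limit} shows first that $c'$ is a flow of $H$, and then that $c_u\ne0$.

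Suppose $H^+$ is not rigid. Then $\I(H^+)$ contains a plane for every $\varepsilon$, and we take a limit of these planes. Every $t$ in the limit plane satisfies
\[
\sum_{i\in H}c'_it_i\delta_i+c_u(t_u\delta_u-t_\ell\delta_\ell)=0
\]
at all generic $d$. Varying $\delta_u$ and $\delta_\ell$ with their product fixed leaves \eqref{e:limit} unchanged. Hence $t_u=t_\ell=0$ and $t\in\I(H)$. This is impossible, because $\I(H)$ is a line.
\end{proof}

A \emph{rigid chain} of $H$ is an ordering $v_1,\dots,v_n$ of its vertices such that each graph $H_j$ induced by $v_1,\dots,v_j$, with $j\ge3$, is rigid.

\begin{lemma}\label{l:attach}
Let $H$ have a rigid chain, and let $X$ be a single edge or an odd cycle disjoint from $H$. The graph obtained by joining $X$ to $H$ by one edge has a rigid chain.
\end{lemma}

\begin{proof}
List the vertices of $X$ in order as $z_1,\dots,z_m$, the joining edge being $bz_1$. Let $j\ge3$ be least with $b\in H_j$. Insert $z_1,\dots,z_m$ into the chain just after $v_j$.

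Consider $H_j+z_1+\dots+z_i$. It has a spanning subgraph built by repeated use of Lemma~\ref{l:pair}, so it is rigid. The construction starts from $H_j$ if $i$ is even. If $i$ is odd, it starts from the paw when $j=3$, and from $H_{j-1}$ when $j>3$, in which case $b=v_j$.

It remains to treat $H_k+X$ for $k>j$. If $X$ is an edge, use Lemma~\ref{l:pair}. Let $X$ be an odd cycle. Deleting $z_m$ from $H_k+X$ leaves a rigid graph by Lemma~\ref{l:pair}, and deleting $v_k$ leaves a rigid graph by induction on $k$. The graph $H_k+X$ is invertible, hence full. As the weight of $bz_1$ tends to $0$, the three forms in Lemma~\ref{l:lead}(iii) tend to
\[
\tau_{H_k}+\tau_X,\qquad\tau_{H_k},\qquad\tau_{H_{k-1}}+\tau_X ,
\]
where $\tau_X=e_1(\W_X^{-1})\neq0$. These limits are linearly independent, so $H_k+X$ is rigid.
\end{proof}

\subsection{Proof of Proposition \ref{p:rigid}}

Take a spanning Sachs subgraph $O$ with as few vertices on odd cycles as possible. Its odd cycles are induced, since a chord would split one into a shorter odd cycle and a matching. No edge joins two of them, since a matching would then cover both. By Lemma~\ref{l:attach} and connectivity, it suffices to find a nonempty union of components of $O$ that carries a subgraph with a rigid chain. If $O$ contains a triangle we are done, so assume that it does not.

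\medskip\noindent\emph{The core.}
Take a triangle $T$ and a shortest path from $T$ to an odd cycle $Z$ of $O$. If $T$ meets an odd cycle, it meets only one, in a vertex or an edge. Label the vertices of $T$, the path and $Z$ by $1,\dots,n$, so that
\[
T=\{1,2,3\},\qquad Z=\{r,\dots,n\},\qquad\text{and }\{i,i+1\},\ \{1,3\},\ \{r,n\}\text{ are edges.}
\]
Here $r=2$ if $T$ and $Z$ share an edge, $r=3$ if they share only a vertex, and $r\ge4$ otherwise. Let $G_0$ be the graph formed by the listed edges.

Each of $1,\dots,r-1$ has a partner. We may arrange that partners inside this set are consecutive. Indeed, the path is shortest; if the partner of $4$ is in $T$, we label it $3$; and we may exchange the labels $1$ and $2$. Let $b_1<\dots<b_m$ be the vertices among $1,\dots,r-1$ whose partners $v_1,\dots,v_m$ lie outside $G_0$. Then $b_1$ and the differences $b_{k+1}-b_k$ are odd. Let $G_k$ be $G_0$ with the leaves $v_1,\dots,v_k$ attached at $b_1,\dots,b_k$. The graph $G_m$ spans a union of components of $O$, and we show that $1,\dots,n,v_1,\dots,v_m$ is a rigid chain of it.

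For $3\le j\le n$, the vertices $1,\dots,j$ span a triangle with a tail. This graph is rigid by Lemma~\ref{l:pair}, starting from the triangle or the paw. In particular $G_0$ is rigid.

For $b<r$, the set $L_b=\{b+1,\dots,n\}$ is invertible: it is covered by a matching, or by $Z$ and a matching. The set $L_b-(b+1)$ is invertible too. In $G_k$, the vertices outside $L_{b_k}$ are perfectly matched. So each $G_k$ is invertible, and hence full.

\medskip\noindent\emph{The first two leaves.}
Let $G(b)$ be $G_0$ with one leaf $v$ attached at any $b<r$. It is full, because $G_0-b$ is invertible. The vertices $v$ and $1,\dots,\max(b,3)$ span a paw or a triangle with a tail, and the other vertices span a path ending at $n$. If this path has even order, $G(b)$ is rigid by Lemma~\ref{l:pair}. If not, $G(b)-n$ and $G(b)-v$ are rigid, so $G(b)$ is rigid by Lemma~\ref{l:lead}(iii). Thus $G_1=G(b_1)$ is rigid. So is $G_2$, by Lemma~\ref{l:lead}(iii), since deleting either leaf gives a graph $G(b)$.

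\medskip\noindent\emph{The later leaves.}
Let $k\ge3$, and assume that $H=G_{k-1}$ and $H'=G_{k-2}$ are rigid. Write $v,b,v',b'$ for $v_k,b_k,v_{k-1},b_{k-1}$. Let $\M=\W_H^{-1}$, and let $z$ be its column $b$. We have $\M_{bb}\ne0$, because $G_k$ is invertible. Suppose that $G_k$ is not rigid. Then $\tau_H$ is an invariant of $G_k$, by Lemma~\ref{l:lead}(ii).

The inverse of $\W_{G_k}$ has the block $\M'=\M-zz^\top/\M_{bb}$ on $H$. If $\mu$ is its $(v,v)$ entry, its first two functions $e_j$ are
\[
e_1=\mu\delta_v+e_1(\M'),\qquad e_2=\mu\delta_v\tau_H+e_2(\M').
\]
So $e_2-\tau_He_1$ is an invariant of $G_k$ that does not involve $\delta_v$. By Lemma~\ref{l:lead}(i), it is an invariant of $H$. Put $p=\sum_i z_i^2\delta_i$ and $\psi=\sum_{i,j}z_i\M_{ij}z_j\,\delta_i\delta_j$. Then $e_1(\M')=\tau_H-p/\M_{bb}$ and $e_2(\M')=e_2(\M)-(\tau_Hp-\psi)/\M_{bb}$, whence
\[
e_2-\tau_He_1=e_2(\M)-\tau_H^2+\psi/\M_{bb}.
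\]
Therefore $\psi$ is an invariant of $H$.

We claim that $z_{v'}\ne0$. Delete from $G_k-v'$ the leaves $v_j$ and their neighbors $b_j$, for $j\le k$ and $j\ne k-1$. The vertices strictly between $b_{k-2}$ and $b$ then form a component, which is a path of odd order. So $G_k-v'$ is not invertible, and neither is $H'-b$. This means that $\M_{bb}-z_{v'}^2/\M_{v'v'}=0$, which proves the claim.

The invariant $\psi-(z_{v'}^2/\M_{v'v'})\,\tau_H^2$ has degree at most one in $\delta_{v'}$. The coefficient of $\delta_{v'}$ is
\[
2z_{v'}\sum_{i\in H'}\big(z_i\M_{iv'}-z_{v'}\M_{ii}\big)\delta_i .
\]
By Lemma~\ref{l:lead}(i), this form is a multiple of $\tau_{H'}$. As $v'$ is a leaf at $b'$, column $b'$ of $\M$ is supported on $v'$. So $\delta_{b'}$ does not occur in the form, although it occurs in $\tau_{H'}$. Hence the form is zero, that is, $z_i\M_{iv'}=z_{v'}\M_{ii}$ for all $i\in H'$.

Take $i=b+1$. The nonzero block of $\M'$ is $\W_{H-b}^{-1}$, and $b$ separates $i$ from $v'$. So $\M'_{iv'}=0$, that is, $\M_{iv'}=z_iz_{v'}/\M_{bb}$. It follows that $\M_{ii}=z_i^2/\M_{bb}$. Thus $\M'_{ii}=0$, and $H-b-i$ is not invertible. But $H-b-i$ consists of a perfectly matched part and $L_b-(b+1)$. This contradiction shows that $G_k$ is rigid. \qed

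\section{Proof of Theorem \ref{t:main}}\label{app:main}

\subsection{Condition (a) and nullity at most one}

By \eqref{e:com} and \eqref{e:row}, the hollow elements of $\Com(\W)$ form a space of dimension at least $\rho-r(G)$. This dimension is also at least $\dim\Com(\W)-N=\nu(\nu-1)/2$. Suppose $G$ is DI. Then $\nu\le2$, so $\rho\ge3$. Moreover $\rho-1\le r(G)\le|K(G)|$, so $K(G)=\{2,\dots,\rho\}$. Only one component has edges, since each component can be rescaled separately. Hence (a) holds.

From now on assume (a). By Theorem~\ref{t:rank}, $K(G)=\{2,\dots,\rho\}$ and $r(G)=\rho-1$. If $\nu=0$, then $G$ is DI by \eqref{e:com} and \eqref{e:row}.

If $\nu=1$, Lemma~\ref{l:chain}, applied to the component with edges, gives a vertex $v$ with $H=G-v$ full. So $\W_H$ is identifiable, and we conclude by the bordering argument of \cite{DER}. If a hollow symmetric matrix commutes with $\W_H\oplus0$, its column $v$ is annihilated by $\W_H$ and so vanishes. Hence $\W_H\oplus0\in\mathcal E(G)$ is identifiable, and $G$ is DI.

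Corollary~\ref{c:nested} follows too. Its necessity part is Lemma~\ref{l:chain}, and its sufficiency part is proved in \cite{DER}.

\subsection{The kernel}

Put $R=V\setminus(A\cup D)$ and $\B=\W[A,D]$.

\begin{lemma}\label{l:kernel}
The set $D$ is the support of $\ker\W$, and it is independent. The matrix $\B$ has full row rank, $|D|=|A|+\nu$, and $\W_R$ is invertible.
\end{lemma}

\begin{proof}
A vertex is in the support of the kernel exactly when some row basis $S$ avoids it. For a symmetric matrix, the row bases are the sets $S$ of size $\rho$ with $\det\W_S\ne0$. This gives the first claim. If $x\in\ker\W$ had $x_ix_j\ne0$ on an edge $ij$, varying that weight would raise the rank. So $D$ is independent, and $\ker\W=\ker\B$.

For the same reason, a matrix whose nonzero entries are algebraically independent cannot have a null vector $x$ and a left null vector $y$ with $y_ix_j\ne0$ at a nonzero entry. Hence:
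\begin{center}
$(*)$\quad such a matrix has full row rank if it has no zero row and has a null vector of full support.
\end{center}
This applies to $\B$, so $|D|=|A|+\nu$. Finally, $\rho=2|A|+\operatorname{rank}\W_R$ and $\rho=2|A|+|R|$.
\end{proof}

We will use the following count. If a Sachs subgraph covers $q$ vertices of $D$, it joins at least $q$ vertices of $A$ to $D$. If it joins exactly $q$, then these $2q$ vertices are matched to each other. To see this, give weight $2$ to single edges and weight $1$ to edges of cycles, so that every covered vertex has weighted degree $2$.

For the rest of this appendix, $\nu=2$. Two vertices of $D$ are in the same \emph{class} if their coordinates are proportional linear forms on the plane $\ker\W$.

\begin{lemma}\label{l:classes}
The graph $\Gamma$ is connected if and only if there are at least three classes. In that case there is a hub if and only if there are exactly three classes $D_1,D_2,D_3$.

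The hub $a$ is then unique, and $A-a$ splits into sets $A_1,A_2,A_3$ with $|A_k|=|D_k|-1$. The neighbors of $A_k$ in $D$ lie in $D_k$. The kernel of $\B[A_k,D_k]$ is spanned by a vector $x^{(k)}$ of full support, so $A_k$ can be matched onto $D_k-j$ for every $j\in D_k$.
\end{lemma}

\begin{proof}
Let $P$ be one of the $m\ge2$ classes. The null vectors vanishing on $P$ form a line, with support $D\setminus P$. By $(*)$, the set $D\setminus P$ has exactly $|D\setminus P|-1$ neighbors. So the set $A_P$ of the other vertices of $A$ has size $|P|-1$. The matrix $\B[A_P,P]$ has full row rank, so its kernel is a line. This line is spanned by the restriction of a null vector of $\W$, which has full support. In particular $A_P\cup P$ is connected in $\Gamma$. Exactly $m-2$ vertices of $A$ lie in no $A_P$. Hence $\Gamma$ is disconnected if $m=2$, and there is a hub if $m=3$.

Conversely, each component of $\Gamma$ contributes at least $1$ to the nullity $2$ of $\B$. So $m=2$ if $\Gamma$ is disconnected. If $\Gamma$ is connected and $a$ is a hub, each component of $\Gamma-a$ contributes exactly $1$ to the nullity $3$ of $\B[A-a,D]$. Its vertices in $D$ then lie in one class. So $m=3$, and $a$ is the vertex lying in no $A_P$.
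\end{proof}

\subsection{Necessity of (b)}

If $\Gamma$ is disconnected, $\ker\W$ has a basis $x,y$ with disjoint supports. Then $xy^\top+yx^\top$ is hollow and commutes with $\W$, so $G$ is not DI.

Now let $\Gamma$ be connected with a hub $a$, and suppose that no Sachs subgraph of order $N-3$ joins $a$ to $D$. We have $N-3=|R|+2|A|-1$. By the count above, every such subgraph consists of a Sachs subgraph on $R+a$ and, for each $k$, a matching of $A_k$ into $D_k$. Put $\chi_k=\sum_{j\in D_k}(x^{(k)}_j)^2\delta_j$. Cramer's rule gives
\[
f_{N-3}=\mathrm{const}\cdot d^V\chi_1\chi_2\chi_3 .
\]
For a basis $x,y$ of $\ker\W$, the minors $\det\W_{V-i-j}$ are proportional to $(x_iy_j-x_jy_i)^2$. So $f_{N-2}/d^V$ is a quadratic form in $\chi_1,\chi_2,\chi_3$.

Thus $f_{N-3}/f_{N-2}$ is a function of $\chi_1,\chi_2,\chi_3$. Its gradient at $d=\mathbf 1$ is nonzero, by homogeneity. This gradient lies in the span of the $x^{(k)}\circ x^{(k)}$, which is the space of diagonals of $\Sym(\ker\W)$. By \eqref{e:row}, it also lies in the span of the $u_j\circ u_j$. So the diagonals of $\Com(\W)$ span a space of dimension at most $(\rho-1)+3-1=N-1$. Since $\dim\Com(\W)=N+1$, the graph is not DI.

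\subsection{Sufficiency of (b)}

Assume that (a) holds, that $\nu=2$ and that $\Gamma$ is connected. Then $G$ has no isolated vertex, so it is connected. Suppose that $G$ is not DI. We must show that there is a hub, and that no Sachs subgraph of order $N-3$ joins it to $D$.

\medskip\noindent\emph{Step 1: the kernel gives a linear invariant.}
Let $G^*=G-i-j$ be full. Let $x,y$ be the null vectors of $\W$ with $x_i=y_j=1$ and $x_j=y_i=0$. We claim that
\[
t=\sum_{l\in G^*}x_ly_l\,\delta_l\ \in\ \I(G^*).
\]
Note that $t\ne0$, because there is a third class.

For generic $d$, the matrix $\W(d)$ is not identifiable and $\dim\Com(\W(d))=N+1$. So some unit vector $c$ is orthogonal to the diagonals of all elements of $\Com(\W(d))$. As $\ker\W(d)=\Delta^{-1/2}\ker\W$, this means that
\[
J(d)c=0,\qquad\sum_{l\in V} c_lx_l^2\delta_l=\sum_{l\in V} c_ly_l^2\delta_l=\sum_{l\in V} c_lx_ly_l\delta_l=0 .
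\]
Let $d_i,d_j\to0$. The first two sums force $c_i,c_j\to0$, so a limit of $c$ is a flow of $G^*$. The third sum proves the claim.

\medskip\noindent\emph{Step 2: three classes.}
Fix a triangle $T$. By Lemma~\ref{l:A}, there is a connected invertible induced subgraph $H\supseteq T$ of order $\ro$. Any such $H$ is rigid, by Proposition~\ref{p:rigid}. The form $\tau_H$ involves every vertex of an odd cycle, whereas $t$ is supported on the independent set $D$. Hence
\begin{equation}\label{e:notmult}
t\notin\R\tau_H .
\end{equation}
If $\ro=N-2$, this contradicts Step 1 with $G^*=H$. So $\ro=N-3$ and $H=G-\{i_1,i_2,i_3\}$. We call the triple $\{i_1,i_2,i_3\}$ \emph{admissible} whenever its complement $H$ is connected, is invertible and contains $T$. Steps 2 and 3 apply to every admissible triple.

Let $\M=\W_H^{-1}$, and let $w_k$ be column $i_k$ of $\W$ restricted to $H$. The Schur complement of $\W_H$ has rank one, and we write it as $\sigma\eta\eta^\top$ with $\eta\in\R^3$. The null vectors of $\W$ are those equal to some $\alpha\in\eta^\perp$ on the triple and to $-\sum_k\alpha_k\M w_k$ on $H$.

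Say $\eta_1\ne0$. Then $G^*=H+i_1$ is full, and $t\in\spn(\tau_{G^*},\tau_H)$ by Step 1 and Lemma~\ref{l:lead}(ii). If $\eta_2\eta_3=0$, then $t$ does not involve $\delta_{i_1}$, which contradicts \eqref{e:notmult}. So all $\eta_k$ are nonzero, and all $i_k$ are in $D$.

Put $\xi_k=\M w_k/\eta_k$. Then $\xi_k-\xi_l$ is the restriction to $H$ of a null vector. After rescaling $t$, we have the following coefficients:
\[
\begin{array}{c|cc}
&\text{at }i_1&\text{on }H\\\hline
t&\eta_1^{-2}&(\xi_1-\xi_2)\circ(\xi_1-\xi_3)\\
\sigma(\tau_{G^*}-\tau_H)&\eta_1^{-2}&\xi_1\circ\xi_1
\end{array}
\]
The difference of the two forms does not involve $\delta_{i_1}$, so it is a multiple of $\tau_H$. In other words, $\xi_2\circ\xi_3-\xi_1\circ\xi_2-\xi_1\circ\xi_3$ is a multiple of $\diag\M$. The same holds after permuting the indices. Adding these relations in pairs gives
\begin{equation}\label{e:products}
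\xi_k\circ\xi_l=\kappa_{kl}\diag\M\qquad(k\ne l).
\end{equation}

On $A\cup R$, the three vectors $\xi_k$ coincide with a single vector $\xi$. Since $w_1$ is supported on $A$ and $w_1^\top\M w_1\ne0$, we have $\xi(a_0)\ne0$ for some $a_0\in A$. The graph $G^*-a_0$ is not invertible, as it has more vertices in $D$ than in $A$. So $\M_{a_0a_0}+\xi(a_0)^2/\sigma=0$, and \eqref{e:products} at $a_0$ shows that all $\kappa_{kl}$ equal $-\sigma$. Consequently, the coefficient $\M_{ii}+\xi(i)^2/\sigma$ of $\tau_{G^*}$ vanishes for every $i\in R$. As $A$ can be matched onto $D\cap G^*$, we conclude that
\begin{equation}\label{e:R}
R-i\ \text{ is not invertible, for any }i\in R .
\end{equation}

At a vertex $j\in D\cap H$, the three numbers $\xi_k(j)$ have equal pairwise products and are not all equal. So exactly one of them is nonzero. Hence there are exactly three classes, namely $D_k=\{i_k\}\cup\{j\in D\cap H:\xi_k(j)\ne0\}$. Let $a$ be the hub, and let $A_k$ be as in Lemma~\ref{l:classes}.

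\medskip\noindent\emph{Step 3: the Schur complement on $A$.}
Let $\Y=\W_A-\W[A,R]\,\W_R^{-1}\,\W[R,A]$. We read the equations $\W_H\xi_k=w_k/\eta_k$ row by row.
\begin{itemize}
\item The rows in $R$ give $(\W_{A\cup R}\,\xi)_i=0$ for $i\in R$.
\item A row $b\in A_l$, with $k\ne l$, gives $(\W_{A\cup R}\,\xi)_b=0$, since $b$ has no neighbor in $D_k$.
\item The rows in $D\cap H$ say that $\xi|_A$ is a left null vector of $\B[A,D\cap H]$.
\end{itemize}
The block $\B[A-a,D\cap H]$ is invertible. So $\xi|_A$ is proportional to the unique left null vector $\omega$ with $\omega_a=1$. By Cramer's rule, $\omega_b\ne0$ exactly when $A-b$ can be matched onto $D\cap H$. Eliminating the coordinates in $R$, we get $(\Y\omega)_{b'}=0$ for all $b'\ne a$.

These are rational identities in the weights, and $\Y$ does not depend on $\B$. Multiplying a row $b\ne a$ of $\B$ by a scalar rescales $\omega_b$ alone. Hence each term of $(\Y\omega)_{b'}$ vanishes:
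\begin{equation}\label{e:Y}
\Y_{b'b}=0\qquad\text{whenever }b'\ne a\text{ and }\omega_b\ne0 .
\end{equation}
Moreover $\Y_{aa}\ne0$. Otherwise $\Y\omega=0$, and $\xi$ extended by zero would be a null vector of $\W_H$. So $R+a$ is invertible. It follows that deleting any one vertex from each class leaves an invertible graph.

\medskip\noindent\emph{Step 4: changing the triple.}
Let $b\in A-a$, say $b\in A_1$. We find an admissible triple $\{j^*,i_2,i_3\}$ for which $\omega_b\ne0$.

Take a perfect matching $\pi$ of $A_1+a$ onto $D_1$. Form a digraph on $D_1$, with an arc $j\to\pi(b')$ for each neighbor $b'$ of $j$. Let $X$ be a strong component that is reachable from $\pi(b)$ and that no arc leaves. For any $j^*\in X$, shifting $\pi$ along a directed path from $\pi(b)$ to $j^*$ matches $A_1+a-b$ onto $D_1-j^*$. So it remains to choose $j^*\in X$ outside $T$ such that $H+i_1-j^*$ is connected.

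If $|X|=1$, its vertex is a leaf of $G$, and we take it. Otherwise take any $j^*\in X\setminus T$, which exists because $T$ has at most one vertex in $D$. All neighbors of $j^*$ lie in $\pi^{-1}(X)$. By strong connectivity, every vertex of $X\cup\pi^{-1}(X)$ other than $j^*$ is joined to $\pi^{-1}(j^*)$ by a path avoiding $j^*$. So $j^*$ is not a cut vertex of the connected graph $H+i_1$, as required.

Applying \eqref{e:Y} to these triples, we see that $\Y_{aa}$ is the only nonzero entry of $\Y$.

\medskip\noindent\emph{Step 5: conclusion.}
Consider a Sachs subgraph of order $N-3=|R|+2|A|-1$, with vertex set $S$. If it covered $|A|$ vertices of $D$, they would be matched to $A$, and the rest would contradict \eqref{e:R}. So $S$ consists of $A\cup R$ and $|A|-1$ vertices of $D$. By Step 4,
\[
\det\W_S=\pm\det\W_R\cdot\Y_{aa}\cdot\big(\det\B[A-a,S\cap D]\big)^2 .
\]
This expression involves no weight of an edge from $a$ to $D$. The Sachs subgraph contributes a monomial to $\det\W_S$, so it contains no such edge. \qed

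\section{Proof of Theorem \ref{t:random}}

If $i$ and $j$ are isolated vertices, the symmetric matrix with ones at $(i,j)$ and $(j,i)$ and zeros elsewhere commutes with $\W$. So a DI graph has at most one isolated vertex. Since adding edges preserves identifiability, it suffices to treat the first graph of the process that has at most one isolated vertex. We use two known results, where ``w.h.p.'' means with probability tending to $1$.
\begin{itemize}
\item If $Np-\log N\to c\in\R$, the number of isolated vertices of $G(N,p)$ tends in law to a Poisson variable of mean $e^{-c}$. W.h.p.\ the other vertices form one component, which contains a triangle \cite{Bol}.
\item If $C>1/2$ is fixed and $C\log N/N\le p\le1/2$, then w.h.p.\ the rank of the adjacency matrix of $G(N,p)$ is the number of non-isolated vertices \cite{CV}. In particular, these vertices form an invertible set.
\end{itemize}

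Give the edges independent uniform arrival times in $[0,1]$. Let $G_0$ be the graph at time $p_0=(\log N+c_0)/N$, and let $X$ be its set of isolated vertices. Given $\varepsilon>0$, fix $c_0$ and $L$ such that $2\le|X|\le L$ with probability at least $1-\varepsilon$ for large $N$.

Let $Y$ be a fixed set of $s\le L$ vertices. W.h.p.\ the isolated vertices of $G_0-Y$ are exactly those of $X$. Indeed, the probability that $Y$ meets $X$, or that a vertex outside $Y$ has a neighbor in $Y$ and none elsewhere, is $O(\log N/N)$. The second result, applied to $G_0-Y$, then shows that $G_0-X-Y$ is invertible w.h.p. By Markov's inequality, w.h.p.\ this holds for a proportion $1-o(1)$ of the $s$-sets $Y$, for every $s\le L$.

Condition on such a $G_0$, with $2\le|X|\le L$ and with $G_0-X$ connected and containing a triangle. For $x\in X$, let $xy_x$ be the first edge to arrive from $x$ to $V\setminus X$. The $y_x$ are independent, uniform, and independent of the arrival times of these edges. W.h.p.\ they are distinct, and these edges all arrive before any edge inside $X$.

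Let $X'$ consist of the first $|X|-1$ vertices of $X$ to be attached, and put $Y=\{y_x:x\in X'\}$. Let $y$ be one more uniform vertex. W.h.p.\ both $G_0-X-Y$ and $G_0-X-Y-y$ are invertible. Adding the edges $xy_x$ for $x\in X'$ gives Sachs subgraphs of orders $N-1$ and $N-2$. At the moment when a single isolated vertex remains, the graph thus has one component with edges, a triangle, nullity $1$, and a Sachs subgraph of order $\rho-1$. It is DI by Theorem~\ref{t:main}.

As $\varepsilon$ is arbitrary, the first assertion follows. For finite $c$, the limit is the probability that a Poisson variable of mean $e^{-c}$ is at most $1$. The cases $c=\pm\infty$ follow by monotonicity. \qed

\end{document}
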